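# A short proof of the transition region bounds for discrete prolate spheroidal sequences and prolate spheroidal wave functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Among bandlimited sequences, the discrete prolate spheroidal sequences (DPSSs) are those best concentrated on $N$ consecutive samples. The prolate spheroidal wave functions (PSWFs) play the same role in continuous time. In both settings, nearly all of the associated eigenvalues are close to $0$ or $1$. Karnik, Romberg, and Davenport proved explicit bounds, with the optimal leading constant $2/\pi^2$, on the number of eigenvalues between $\epsilon$ and $1-\epsilon$. We give a short, self-contained proof of these bounds, with slightly smaller constants. If there were too many such eigenvalues, then moving the zeros of a bandlimited function would produce two functions, each with more energy than the other. The proof uses a dimension count, Poisson summation, and Taylor's theorem, and it applies to the discrete and continuous problems alike.

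## 1 Introduction

A non-zero bandlimited signal must have some energy outside any finite time window. Slepian, Landau, and Pollak [1, 2, 3] showed that the smallest possible leakage is governed by an eigenvalue problem. Its solutions are the PSWFs in continuous time and the DPSSs in discrete time. Each eigenvalue is the fraction of its eigenfunction's energy that lies inside the window.

The eigenvalues stay near $1$ until the index approaches the time-bandwidth product, and then fall quickly towards $0$. The width of this transition matters in applications. It affects the choice of tapers in multitaper spectral estimation [4] and the cost of fast algorithms for the Slepian basis [5]. For a window of length $N$ and a band $[-W,W]$, Karnik, Romberg, and Davenport [6] proved that only $O(\log(NW+2)\log\frac1\epsilon)$ eigenvalues lie in $(\epsilon,1-\epsilon)$, with small explicit constants.

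Our contribution is a simpler proof of their theorem, with no loss in any constant or in the range of the parameters. We multiply a bandlimited function by an explicit rational function whose zeros form a geometric progression, with the two end terms repeated. The repetition serves two purposes. It compensates for truncating the progression, and it forces the bandlimited function to be small near the edges of the window.

Section 2 fixes notation. Section 3 reviews earlier work and states the results. Section 4 proves the DPSS bounds, and Section 5 proves the PSWF bound. Appendix A contains the Poisson summation calculation.

## 2 Mathematical Preliminaries

For $W>0$, let $PW$ be the space of entire functions
$$f(t)=\int_{-W}^{W}F(\xi)e^{2\pi i\xi t}\,d\xi,\qquad F\in L_2([-W,W]),$$
with the norm $\|f\|=\|F\|_{L_2}$. Differentiating under the integral and applying the Cauchy–Schwarz inequality gives
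$$|f^{(m)}(t)|\le(2\pi W)^m\sqrt{2W}\,\|f\|\qquad(t\in\mathbb R,\ m\ge0).\tag{1}$$

Real zeros can be divided out within $PW$. Indeed, if $f(\tau)=0$ with $\tau\in\mathbb R$, then $G(\xi)=\int_{-W}^{\xi}F(\zeta)e^{2\pi i\zeta\tau}\,d\zeta$ vanishes at $\pm W$, and integration by parts gives
$$\frac{f(t)}{t-\tau}=-2\pi i\int_{-W}^{W}G(\xi)e^{2\pi i\xi(t-\tau)}\,d\xi\ \in PW.\tag{2}$$

### 2.1 Discrete prolate spheroidal sequences

Let $N\in\mathbb N$ and $W\in(0,\frac12)$. On $\ell_2(\mathbb Z)$, let $\mathcal T$ be the projection onto sequences supported in $\{0,\dots,N-1\}$, and let $\mathcal B$ be the projection onto sequences bandlimited to $[-W,W]$. The DPSS eigenvalues $\lambda_0\ge\dots\ge\lambda_{N-1}$ are the non-zero eigenvalues of $\mathcal{BTB}$. They are also the eigenvalues of the $N\times N$ prolate matrix, whose entries are $\sin[2\pi W(n-n')]/(\pi(n-n'))$.

It is convenient to center the window. Let $\mu$ be counting measure on the lattice $\mathbb Z-\frac{N-1}{2}$, and put
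$$I=(-\tfrac N2,\tfrac N2),\qquad \|f\|_S^2=\int_S|f|^2\,d\mu .$$
By Parseval's identity, sampling on this lattice maps $PW$ isometrically onto the bandlimited sequences. The DPSSs therefore correspond to orthonormal functions $\psi_k\in PW$, and every $f\in PW$ satisfies
$$\|f\|_I^2+\|f\|_{I^c}^2=\|f\|^2,\qquad \|f\|_I^2=\sum_k\lambda_k|\langle f,\psi_k\rangle|^2.\tag{3}$$
On either side of $\pm\frac N2$, the lattice points lie at distances $\frac12,\frac32,\dots$, and the $n$th of these distances is at least $n/2$. Hence
$$\mu(S)\le2w\quad\text{for any interval $S$ of length at most $w$ with an endpoint at }\pm\tfrac N2.\tag{4}$$

### 2.2 Prolate spheroidal wave functions

In continuous time, $N$ and $W$ are arbitrary positive reals and $\mu$ is Lebesgue measure. The quadratic form $\|f\|_I^2$ defines a compact operator on $PW$, whose orthonormal eigenfunctions $\psi_k$ are the PSWFs. Its eigenvalues $\widetilde\lambda_0\ge\widetilde\lambda_1\ge\cdots$ tend to $0$ and depend only on $c=\pi NW$. Properties (3) and (4) hold here too, with $\widetilde\lambda_k$ in place of $\lambda_k$.

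## 3 Eigenvalue Behavior

For $\epsilon\in(0,\frac12)$, we denote the widths of the two transition regions by
$$M(\epsilon)=\#\{k:\epsilon<\lambda_k<1-\epsilon\},\qquad \widetilde M(\epsilon)=\#\{k:\epsilon<\widetilde\lambda_k<1-\epsilon\}.$$

### 3.1 Prior results on DPSS eigenvalues

Slepian's asymptotics [3] give $M(\epsilon)\sim\frac{2}{\pi^2}\log N\log(\frac1\epsilon-1)$ as $N\to\infty$ with $W$ and $\epsilon$ fixed. The non-asymptotic bounds of Zhu and Wakin [7] and of Boulsane, Bourguiba, and Karoui [8] grow like $1/\epsilon$. The bound in [5] is logarithmic in both $N$ and $1/\epsilon$, but it has a larger leading constant and does not improve for small $W$.

Karnik, Romberg, and Davenport [6, Theorems 1 and 2] proved
$$M(\epsilon)\le2\left\lceil\frac1{\pi^2}\log(4N)\log\frac{4}{\epsilon(1-\epsilon)}\right\rceil\tag{5}$$
and, as their main result,
$$M(\epsilon)\le\frac2{\pi^2}\log(100NW+25)\log\frac{5}{\epsilon(1-\epsilon)}+7.\tag{6}$$
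They estimate the singular values of finite sections of $(\mathcal I-\mathcal T)\mathcal{BT}$, where $\mathcal I$ is the identity. These sections have displacement rank two, so a theorem of Beckermann and Townsend [9] bounds their singular values by Zolotarev numbers. The Zolotarev numbers are in turn estimated through elliptic functions. For (6), each section is split into three blocks, two of which are approximated by Chebyshev interpolation, and the estimates are recombined by Weyl's inequalities. The recent multiband extension by Gomez, Huber, and Mayeli [10] follows the same route.

### 3.2 Prior results on PSWF eigenvalues

Landau and Widom [11] proved that $\widetilde M(\epsilon)\sim\frac2{\pi^2}\log c\,\log(\frac1\epsilon-1)$ as $c\to\infty$. In [6, Theorem 3], the bound (6) is transferred to $\widetilde M(\epsilon)$, with $NW=c/\pi$, by means of a convergence theorem from [8].

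Kulikov and Dam Larsen [12], and subsequently Azimifard [13], obtained bounds of better order when $\epsilon$ is very small in terms of $c$. They use dyadic decompositions and Schatten quasi-norms. Their constants are unspecified or much larger, so their results do not imply the bound in [6]. Kulikov [14] obtained sharp estimates for the eigenvalues preceding the transition by complex analysis in the Paley–Wiener space.

### 3.3 Results of this paper

**Theorem 1.** *Let $N\in\mathbb N$, $0<W<\frac12$, and $0<\epsilon<\frac12$. Then*
$$M(\epsilon)\le2\left\lceil\frac1{\pi^2}\log(4N)\log\frac4\epsilon\right\rceil.$$

**Theorem 2.** *Under the same assumptions,*
$$M(\epsilon)\le\frac2{\pi^2}\log(93NW+8)\log\frac5\epsilon+7.$$

**Theorem 3.** *Let $c>0$ and $0<\epsilon<\frac12$. Then*
$$\widetilde M(\epsilon)\le\frac2{\pi^2}\log\left(\frac{93c}{\pi}+8\right)\log\frac5\epsilon+7.$$

These statements imply Theorems 1, 2, and 3 of [6], respectively. The numerical gain is slight. For the example $N=1000$, $W=\frac18$, $\epsilon=10^{-3}$ used in [6], where $M(\epsilon)=12$, Theorems 1 and 2 give $14$ and $23$, as do (5) and (6).

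The gain is in the proofs. They need no displacement equations, Zolotarev numbers, low-rank approximations, or passage from discrete to continuous time. The proof of the main result, Theorem 2, does not depend on Theorem 1.

Several of the underlying ideas come from earlier work. Choosing a combination of eigenfunctions with prescribed zeros is a device used by Landau [15] and Kulikov [14]. Separating the window from its complement by a rational function, after a Möbius transformation, underlies [6, 9]. The edge layers of width comparable to $1/W$, and the division of the error into four fifths and one fifth, are taken from [6]. A Taylor estimate for such layers appears in [13]. Rational functions with zeros in geometric progression go back to Newman [16], and adjusting such zeros near an endpoint goes back at least to Ganelius [17]; see also [18]. The step that we have not found in the literature is Lemma 1, which converts a rational function directly into an eigenvalue count.

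## 4 Proof of the DPSS Transition Region Bounds (Theorems 1 and 2)

### 4.1 Proof overview

Given $R>0$ and positive numbers $a_1,\dots,a_r$, not necessarily distinct, define
$$y(t)=\frac{R+t}{R-t},\qquad b(y)=\prod_{j=1}^r\frac{y-a_j}{y+a_j}.$$
Then $y(t)>0$ for $|t|<R$ and $y(t)<0$ for $|t|>R$. Also, $y(-t)=1/y(t)$ and $b(-y)=1/b(y)$.

**Lemma 1.** *If $M(\epsilon)>r$, then there are $f,g\in PW$ such that*
$$f(t)=b(y(t))\,g(t)\ \text{ for }|t|<R,\qquad g(t)=b(-y(t))\,f(t)\ \text{ for }|t|>R,\tag{7}$$
*and*
$$\|f\|_I^2>\epsilon\|f\|^2,\qquad \|g\|_{I^c}^2>\epsilon\|g\|^2.\tag{8}$$

*Proof.* We have $b(y(t))=P(t)/Q(t)$, where
$$P(t)=\prod_{j=1}^r\big[(R+t)-a_j(R-t)\big],\qquad Q(t)=\prod_{j=1}^r\big[(R+t)+a_j(R-t)\big].$$
The polynomial $P$ has degree $r$ and real zeros, and $Q$ is non-zero of degree at most $r$. Let $p=\#\{k:\lambda_k>\epsilon\}$ and $q=\#\{k:\lambda_k\ge1-\epsilon\}$, so that $p-q=M(\epsilon)>r$.

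The functions $f\in\operatorname{span}\{\psi_0,\dots,\psi_{p-1}\}$ that vanish at the zeros of $P$, with multiplicity, form a space of dimension at least $p-r>q$. For each such $f$, the function $g=Qf/P$ satisfies (7). It lies in $PW$, by the partial fraction expansion of $Q/P$ and repeated use of (2).

Since $g$ depends linearly on $f$, we can choose $f\ne0$ so that $g$ is orthogonal to $\psi_0,\dots,\psi_{q-1}$. Then $g\neq0$, and (3) gives
$$\|f\|_I^2\ge\lambda_{p-1}\|f\|^2>\epsilon\|f\|^2,\qquad \|g\|_{I^c}^2\ge(1-\lambda_q)\|g\|^2>\epsilon\|g\|^2.\qquad\blacksquare$$

We will take $R$ at or near $N/2$ and make $b$ small on a long interval $[1/A,A]$. By (7), $f$ is then much smaller than $g$ inside the window, and $g$ is much smaller than $f$ outside it. Together with (8), this will force both $\|f\|<\|g\|$ and $\|g\|<\|f\|$.

### 4.2 Estimating the rational function $b$

Define
$$\kappa(u)=-\log\left|\tanh\frac u2\right|=2\sum_{n=1,3,5,\dots}\frac{e^{-n|u|}}{n},\tag{9}$$
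with $\kappa(0)=+\infty$. For $y>0$ we have
$$-\log|b(y)|=\sum_{j=1}^r\kappa\left(\log\frac y{a_j}\right).$$
We will compare this finite sum with an infinite one, for which Appendix A proves the following bound.

**Lemma 2.** *For all $h>0$ and $u\in\mathbb R$,*
$$K_h(u):=\sum_{j\in\mathbb Z}\kappa(u-jh)\ge\frac{\pi^2}{2h}-\log2.$$

Thus, if $-\log|b(y)|\ge K_h(u)$ for some $u$, then $|b(y)|^2\le4e^{-\pi^2/h}$.

### 4.3 Proof of Theorem 1

Put
$$s=\left\lceil\frac1{\pi^2}\log(4N)\log\frac4\epsilon\right\rceil,\qquad h=\frac{\log(4N)}s,$$
so that $4e^{-\pi^2/h}\le\epsilon$. Suppose that $M(\epsilon)>2s$. Then $N>2s$, and in particular $N\ge3$.

Take $R=\frac12\sqrt{N^2-1}$ and $A=N+\sqrt{N^2-1}$. Then $y(\frac{N-1}2)=A$ and $y(\frac{N+1}2)=-A$. So $y$ maps the lattice points in $I$ into $[1/A,A]$, and the other lattice points into $[-A,-1/A]$. For $j\geq1$, set
$$v_j=(j-\tfrac12)h,\qquad c_j=\cosh v_j,$$
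and let the $2s$ zeros of $b$ be $c_j/A$ and $A/c_j$ for $1\le j\le s$. We claim that
$$|b(y)|^2\le\epsilon\qquad(1/A\le y\le A).\tag{10}$$
Given this claim, the functions of Lemma 1 satisfy
$$\epsilon\|f\|^2<\|f\|_I^2\le\epsilon\|g\|^2<\|g\|_{I^c}^2\le\epsilon\|f\|^2,$$
which is a contradiction.

It remains to prove (10). Since $A+1/A=2N$, we have $2N-1<A<2N$ and $4A^2+1\le16N^2=e^{2sh}$. Since $h/2>\log(4N)/N>2/N$, we also have
$$c_s\le2Ne^{-h/2}+\frac12<\frac{2N^2}{N+2}+\frac12<2N-1<A<2N<c_{s+1}.\tag{11}$$

Because $|b(1/y)|=|b(y)|$, we may assume $y\le1$. Write $x=Ay=\cosh u\in[1,A]$. Then
$$-\log|b(y)|=\sum_{j=1}^s\kappa\left(\log\frac x{c_j}\right)+\sum_{j=1}^s\kappa\left(\log\frac{xc_j}{A^2}\right).$$
On the other hand, the identity $\frac{\cosh u-\cosh v}{\cosh u+\cosh v}=\tanh\frac{u-v}2\tanh\frac{u+v}2$ gives
$$K_h(u+\tfrac h2)=\sum_{j\ge1}\kappa\left(\log\frac x{c_j}\right).$$
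By Lemma 2, it therefore suffices to show that
$$\sum_{j=1}^s\kappa\left(\log\frac{xc_j}{A^2}\right)\ge\sum_{j>s}\kappa\left(\log\frac x{c_j}\right).\tag{12}$$
By (11), every fraction in (12) is less than $1$. Expanding both sides by (9), we need only check that $\sum_{j\le s}(c_j/A^2)^n\ge\sum_{j>s}c_j^{-n}$ for each $n\ge1$. This follows by summing geometric series:
$$\sum_{j=1}^s(2c_j)^n\ge\sum_{j=1}^s\left(e^{nv_j}+e^{-nv_j}\right)=(e^{2nsh}-1)\sum_{j>s}e^{-nv_j}\ge(4A^2)^n\sum_{j>s}(2c_j)^{-n}.\qquad\blacksquare$$

### 4.4 Proof of Theorem 2

Take $R=N/2$, and put
$$h=\frac{\pi^2}{\log(5/\epsilon)},\qquad J=\left\lceil\frac{\log(4\pi NW+1)}h\right\rceil,\qquad m=\left\lceil\frac2h\right\rceil+2,\qquad A=e^{Jh}.$$
Let $b$ have a simple zero at $e^{jh}$ for each integer $|j|<J$, and zeros of multiplicity $m$ at $A$ and $1/A$. The total number of zeros is
$$r=2J-1+2m<\frac2h\big(\log(4\pi NW+1)+2\big)+7\le\frac2{\pi^2}\log(93NW+8)\log\frac5\epsilon+7,$$
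since $4\pi e^2<93$ and $e^2<8$. It is enough to prove $M(\epsilon)\le r$. Suppose otherwise, and let $f,g$ be given by Lemma 1.

**Away from the edges.** By (9), $\kappa(v+jh)\le e^{-jh}\kappa(v)$ for $v,j\ge0$. Also, $\sum_{j\ge0}e^{-jh}\le1+1/h\le m$. Hence, for $|u|\le Jh$,
$$\sum_{j\ge J}\kappa(u-jh)\le m\,\kappa(u-Jh),\qquad \sum_{j\le-J}\kappa(u-jh)\le m\,\kappa(u+Jh).$$
It follows that $-\log|b(e^u)|\ge K_h(u)$, and Lemma 2 gives
$$|b(y)|^2\le4e^{-\pi^2/h}=\frac{4\epsilon}5\qquad(1/A\le y\le A).\tag{13}$$

**Near the edges.** Let $E=\{t:|y(t)|\notin[1/A,A]\}$. This set consists of one interval around each of $\pm N/2$. Each interval extends a distance $N/(A+1)$ into the window and a distance $N/(A-1)$ out of it. Since $A\ge4\pi NW+1$, both distances are at most $w=1/(4\pi W)$.

Each of the two intervals of $E\cap I$ has an endpoint where $y(t)=A^{\pm1}$. By (7), $f$ vanishes to order at least $m$ at that endpoint. Taylor's theorem and (1) then give
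$$|f(t)|\le\frac{(2\pi Ww)^m}{m!}\sqrt{2W}\,\|f\|=\frac{\sqrt{2W}}{2^m\,m!}\,\|f\|\qquad(t\in E\cap I).$$
By (4), $2W\mu(E\cap I)\le8Ww<1$. Using $6^m/m!\le6^6/6!<144$ and $144^2>e^{\pi^2}$, we obtain
$$\frac{\|f\|_{E\cap I}^2}{\|f\|^2}\le\left(\frac{6^m}{m!}\right)^2144^{-m}\le144^{2-m}\le144^{-2/h}\le e^{-\pi^2/h}=\frac\epsilon5.$$
Likewise, each of the two intervals of $E\cap I^c$ has an endpoint where $y(t)=-A^{\pm1}$, and $g$ vanishes to order at least $m$ there. The same calculation gives $\|g\|_{E\cap I^c}^2\le\frac\epsilon5\|g\|^2$.

**Combining the estimates.** Start from (8), use (7) and (13) outside $E$, and use the last two bounds on $E$. This yields
$$\epsilon\|f\|^2<\|f\|_I^2\le\frac{4\epsilon}5\|g\|^2+\frac\epsilon5\|f\|^2,\qquad \epsilon\|g\|^2<\|g\|_{I^c}^2\le\frac{4\epsilon}5\|f\|^2+\frac\epsilon5\|g\|^2.$$
The first inequality says that $\|f\|<\|g\|$, and the second says that $\|g\|<\|f\|$. This contradiction proves Theorem 2. $\blacksquare$

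## 5 Proof of the PSWF Transition Region Bound (Theorem 3)

The proofs of Lemma 1 and Theorem 2 use the discrete setting only through (3), (4), and the fact that finitely many eigenvalues exceed $\epsilon$. As noted in Section 2.2, all three hold in continuous time for any real $N,W>0$. Taking $\mu$ to be Lebesgue measure and $NW=c/\pi$ in those proofs gives Theorem 3. $\blacksquare$

## Appendix A. Poisson summation for $\kappa$ (Proof of Lemma 2)

Lemma 2 is a form of a classical inequality for theta products, which also lies behind the Zolotarev bound in [9]. Here is a direct proof.

The function $\kappa$ is even, integrable, and convex on $(0,\infty)$. Hence $K_h$ is $h$-periodic, convex on $(0,h)$, and symmetric about $h/2$. Its minimum is therefore $K_h(h/2)$.

Integrating (9) term by term and using the partial fraction expansion of $\tanh$ gives
$$\widehat\kappa(\omega)=\int_{\mathbb R}\kappa(u)e^{-i\omega u}\,du=\sum_{n=1,3,5,\dots}\frac4{n^2+\omega^2}=\frac\pi\omega\tanh\frac{\pi\omega}2,\qquad \widehat\kappa(0)=\frac{\pi^2}2.$$
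The Fourier coefficients of $K_h$ are $h^{-1}\widehat\kappa(2\pi n/h)$. Since $K_h$ is integrable over a period and smooth near $h/2$, its Fourier series converges to it at that point. Thus
$$K_h(h/2)=\frac{\pi^2}{2h}+\sum_{n\ge1}\frac{(-1)^n}n\tanh\frac{\pi^2n}h=\frac{\pi^2}{2h}-\log2+\sum_{n\ge1}(-1)^{n-1}\,\frac{1-\tanh(\pi^2n/h)}n.$$
The last series alternates, begins with a positive term, and has terms that decrease in absolute value. Its sum is therefore non-negative. $\blacksquare$
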